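\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The minimax principle for bipartite spin glasses\\ with shared couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bipartite Ising spin glasses whose Gaussian couplings are invariant under a finite group $\Gamma$ acting freely on the $N$ spins, as in a convolutional Boltzmann machine. For every group of order $o(N^{1/12})$, at all temperatures and external fields, we prove that the pressure has the same limit as with independent couplings. In zero field it is therefore given by the minimax principle with fully broken replica symmetry.
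\newline
In zero field the minimax value remains a lower bound for all groups of order $o(N/\log^9N)$, while the pressure can diverge for groups of order much larger than $N/\log N$.
\newline
The equality of the limits extends to multipartite models with mixed $p$-spin interactions, including the Sherrington-Kirkpatrick model.
\end{abstract}

\section{Introduction}

Spin glasses made of two interacting parties are studied for two reasons. Mathematically, they are the simplest mean field models whose covariance is not a convex function of the overlaps, so that the classical proofs of the Parisi formula \cite{guerra,talagrand,panchenko} do not apply. In applications, they are restricted Boltzmann machines with random weights.

Barra, Genovese and Guerra \cite{BGG} expressed the replica symmetric pressure of the bipartite model by a minimax principle, and left open the thermodynamic limit and the breaking of replica symmetry. Both questions have now been answered. After a one-sided bound by Mourrat \cite{mourrat}, Chen, Issa and Mourrat \cite{CIM} proved a minimax formula at all temperatures in zero field, and Boursier and Mourrat \cite{BM} found the limit with external fields. For vector spins of fixed dimension, the limit was shown to exist in \cite{ho} and was represented through Hamilton-Jacobi equations in \cite{CHI}.

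The formulas of \cite{BGG,CIM,BM} concern independent couplings. In a convolutional machine \cite{lee} each weight is instead repeated along the orbit of a group $\Gamma$. It is known that message passing algorithms obey the same state evolution for multichannel convolutional matrices as for independent Gaussian ones \cite{daniels}. This says nothing about equilibrium in the glassy phase, where configurations that are partly invariant under $\Gamma$ have a larger energy variance and might dominate.

We prove that sharing the couplings does not change the limiting pressure, for any group of order $o(N^{1/12})$. The pressure computed in \cite{CIM,BM}, which we use, is that of the trivial group. For a fixed group the model is a vector spin glass covered by \cite{ho,CHI}, but as far as we know its reduction to the scalar formula is new even then. Growing groups are outside the scope of those works.

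Our main tool comes from Aronow and Lopatto \cite{AL}, as developed in \cite{ho,BM}: given one sampled configuration the disorder is log-concave, and so the overlaps concentrate conditionally on that configuration. In those papers the conditioning is handled by exact symmetries, such as a transitive action on the configurations with a given empirical distribution. Here the number of empirical distributions is too large as soon as $|\Gamma|\gg\log N$. We prescribe instead the whole averaged Boltzmann state along the interpolation. A local gauge symmetry is then kept by the state even after the Hamiltonian has lost it, and concentration on the gauge orbits replaces transitivity.

In Section 2 we introduce the model, derive a sum rule at prescribed state and prove the main theorem. In Section 3 we consider much larger groups, and then multipartite models. Section 4 contains conclusions and what remains open.

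\section{Bipartite spin glasses with shared couplings}

Let $\Gamma$ be a finite group of order $d$. The first party consists of $n_1$ \emph{channels} $\sigma_i\in\{-1,1\}^\Gamma$, and the second of $n_2$ channels $\tau_j\in\{-1,1\}^\Gamma$, with $n_1,n_2\geq1$. We put $n=n_1+n_2$, $N=nd$ and $\alpha_N=n_1/n$. The Hamiltonian is
\begin{equation}\label{eq:H}
H(\sigma,\tau)=-\sqrt{\frac2N}\sum_{i,j}\sum_{a,b\in\Gamma}\xi_{ij}(a^{-1}b)\,\sigma_i(a)\tau_j(b)-h_1\sum_{i,a}\sigma_i(a)-h_2\sum_{j,b}\tau_j(b),
\end{equation}
where the $\xi_{ij}(g)$ are independent standard Gaussian variables. The pressure is
$$
A^\Gamma_{n_1,n_2}=\frac1N\E\log\sum_{\sigma,\tau}e^{-\beta H(\sigma,\tau)} .
$$
A cyclic $\Gamma$ gives a coupling matrix with circulant blocks, and $\Gamma=\mathbb Z_l\times\mathbb Z_l$ gives convolutions of periodic images. The trivial group gives the model of \cite{BGG}, with external fields added. We call it the \emph{standard model} and denote its pressure by $A_{n_1,n_2}$.

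\begin{remark}
Sharing changes the covariance at leading order. On the configurations that are constant in each channel, (\ref{eq:H}) is $d$ times a standard Hamiltonian with $n$ spins. These $2^n$ configurations have an energy variance $d$ times larger than in the standard model with $N$ spins, and for large $n$ they alone reach its ground state energy density.
\end{remark}

\subsection{The minimax principle for the free energy}

We recall what is known for the standard model. By \cite[Theorem 1.1]{BM}, for all $\beta,h_1,h_2$ there is a function $A(\alpha)$ such that
\begin{equation}\label{eq:limit}
A_{n_1,n_2}\to A(\alpha)\qquad\mbox{whenever } n\to\infty,\quad n_1/n\to\alpha\in(0,1).
\end{equation}
Since this holds along every such sequence, $A$ is continuous. For $h_1=h_2=0$, \cite[Theorem 1.1]{CIM} reads in our normalization
\begin{multline}\label{eq:minimax}
A(\alpha)=\log2+\inf_{\bar q,\bar p}\ \sup_{u,v}\Big\{\alpha\Big(\int_0^1\bar qu-\psi(u)\Big)+(1-\alpha)\Big(\int_0^1\bar pv-\psi(v)\Big)\\
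+\beta^2\alpha(1-\alpha)\Big(1-\int_0^1\bar q\bar p\Big)\Big\}.
\end{multline}
Here $\bar q,\bar p,u,v$ are bounded nondecreasing functions from $[0,1)$ to $\R_+$. Moreover $\psi(u)=T-f(0,0)$, where $T\geq\sup u$ and
$$
-\partial_sf=\partial_y^2f+\mathrm{Leb}\{u\leq s\}\,(\partial_yf)^2,\qquad f(T,y)=\log\cosh y .
$$
Constant functions with $u=\beta^2(1-\alpha)\bar p$ and $v=\beta^2\alpha\bar q$ give the replica symmetric trial pressure of \cite{BGG}. Our main theorem extends these formulas to shared couplings.

\begin{theorem}\label{th:main}
There is a constant $C$, depending only on $\beta$, such that for every finite group $\Gamma$, all $h_1,h_2$ and all $n\geq2d^{11}$,
\begin{equation}\label{eq:main}
A(\alpha_N)-C\Big(\frac{d^{11}}n\Big)^{1/9}\leq A^\Gamma_{n_1,n_2}\leq A_{n_1,n_2}+C\Big(\frac{d^{11}}n\Big)^{1/9}.
\end{equation}
In particular, if $N\to\infty$ with $\alpha_N\to\alpha\in(0,1)$ and $|\Gamma|=o(N^{1/12})$, then $A^\Gamma_{n_1,n_2}\to A(\alpha)$. In zero field the limit is the minimax value (\ref{eq:minimax}).
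\end{theorem}

\begin{remark}
The pressure differs from $\beta N^{-1}\E\max(-H)$ by at most $\log2$. Letting $\beta\to\infty$ after $N\to\infty$, we see that the limiting ground state energy density does not depend on $\Gamma$ either.
\end{remark}

The proof occupies the rest of this section. It compares (\ref{eq:H}) with $d$ replicas of a standard model with $n$ spins. Throughout, $|\cdot|$ is the Euclidean norm of a vector or matrix, $\|\cdot\|$ is the operator norm, and $D(\cdot|\cdot)$ is the relative entropy.

\subsection{The pressure at prescribed averaged state}

Let $\cH$ be a centered Gaussian process on $\{-1,1\}^L$ with covariance $K$. We write $\cH(x)=\theta_0(x)\cdot z_0$, with $z_0$ a standard Gaussian vector. We say that $K$ is \emph{$\rho$-regular} on a set if $\E(\cH(x)-\cH(y))^2\leq\rho|x-y|^2$ on that set. For a probability $\mu$ with support $\Sigma$, define
\begin{equation}\label{eq:Phi}
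\Phi(K,\mu)=\min_{\lambda:\Sigma\to\R}\Big\{\E\log\sum_{x\in\Sigma}e^{\cH(x)+\lambda(x)}-\mu(\lambda)\Big\}.
\end{equation}
This is the dual form of an entropic optimal transport problem. The expression in braces is convex in $\lambda$, is unchanged by adding constants, and is at least $\max\lambda-\mu(\lambda)$. Hence the minimum is attained. The minimizers are exactly those $\lambda$ for which the Boltzmann state, averaged over $\cH$, equals $\mu$.

It follows that, for every set $\Sigma'\supseteq\Sigma$ and every function $\fh$,
\begin{equation}\label{eq:dual}
\E\log\sum_{x\in\Sigma'}e^{\cH(x)+\fh(x)}\geq\Phi(K,\mu)+\mu(\fh),
\end{equation}
with equality when $\mu$ is the averaged Boltzmann state of the left side.

The next lemma is an entropy estimate of the kind used in \cite{ho}. Let $\phi(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$.

\begin{lemma}\label{lem:cont}
Let $K$ be $\rho$-regular on $\{-1,1\}^L$. Suppose that $\mu$ and $\mu'$ can be coupled so that on average at most $\delta L$ spins differ, with $\delta\leq1/2$. Then
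$$
|\Phi(K,\mu)-\Phi(K,\mu')|\leq L\big(3\sqrt{\rho\delta}+\phi(\delta)\big).
$$
\end{lemma}

\begin{proof}
Sample $x$ from the Boltzmann state of a minimizer in (\ref{eq:Phi}). Then $x$ has law $\mu$, and $\Phi(K,\mu)=\E\cH(x)+S(x|z_0)$, where $S$ is the conditional Shannon entropy. Given $x$, draw $x'$ from the coupling, independently of $z_0$. The Gibbs variational principle gives $\Phi(K,\mu')\geq\E\cH(x')+S(x'|z_0)$. Now
$$
S(x|z_0)-S(x'|z_0)\leq S(x|x')\leq L\phi(\delta).
$$
The squared mean of a probability is at most twice its relative entropy with respect to the standard Gaussian. Thus $\E|\E[z_0|x]|^2$ is at most twice the mutual information of $x$ and $z_0$, hence at most $2L\log2$. Therefore
$$
\E[\cH(x)-\cH(x')]=\E\big[(\theta_0(x)-\theta_0(x'))\cdot\E[z_0|x]\big]\leq\sqrt{4\rho\delta L}\sqrt{2L\log2}.
$$
Exchanging $\mu$ and $\mu'$ completes the proof.
\end{proof}

\subsection{A sum rule and the control of its source}

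We now show that two covariances give nearly the same $\Phi$ when their difference is at most quadratic in overlaps that average to zero under a symmetry.

\begin{proposition}\label{prop:compare}
Let $\mu$ be a probability with support $\Sigma\subseteq\{-1,1\}^L$. Let $\cG$ be a finite group of orthogonal maps of $\R^L$ preserving $\Sigma$, and let $K_0,K_1$ be $\cG$-invariant covariances on $\Sigma$. Suppose there are a bilinear map $R:\R^L\times\R^L\to\R^p$ and numbers $\kappa,\Lambda\geq1$ and $0<n_*\leq L$ with the following properties.
\begin{itemize}
\item[(i)] On $\Sigma$, both covariances are $\kappa\Lambda$-regular, and $|K_1-K_0|\leq\kappa|R|^2/L$.
\item[(ii)] For $x\in\Sigma$ and $u,v\in\R^L$, both $|R(x,u)|^2$ and $|R(u,x)|^2$ are at most $\Lambda L|u|^2$, and $\sum_{\gamma\in\cG}R(\gamma u,\gamma v)=0$.
\item[(iii)] $\mu$ is a mixture of $\cG$-invariant probabilities $\nu$, each of which can be coupled with any $\nu'\ll\nu$ so that
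$$
\E|x-x'|^2\leq\kappa L\sqrt{\big(p+D(\nu'|\nu)\big)/n_*}.
$$
\end{itemize}
If $\varepsilon:=\Lambda(p/n_*)^{1/9}\leq1$, then $|\Phi(K_1,\mu)-\Phi(K_0,\mu)|\leq C\varepsilon L$, where $C$ depends only on $\kappa$.
\end{proposition}

\begin{proof}
\emph{Step 1: the sum rule.}
Let $\cH_t=\sqrt{1-t}\,\cH_0+\sqrt t\,\cH_1$, where $\cH_0,\cH_1$ are independent with covariances $K_0,K_1$. We perturb it by a hierarchy of weak random fields, as in \cite{guerra}. Put
$$
r=\lceil2\Lambda/\varepsilon\rceil,\qquad J=rL,\qquad\eta^2=\varepsilon/J,\qquad\zeta_j=j/J .
$$
Let $z_1,\dots,z_J$ be independent standard Gaussian vectors in $\R^L$, and let $y_j=\eta(z_1+\dots+z_j)$. Define
$$
X_J=\log\sum_{x\in\Sigma}e^{\cH_t(x)+\lambda(x)+x\cdot y_J},\qquad X_{j-1}=\frac1{\zeta_j}\log\E_{z_j}e^{\zeta_jX_j}.
$$
Each $X_j$ is a smooth function of $(\cH_t+\lambda,y_j)$, with bounded first and second derivatives. It is convex by H\"older's inequality. The interpolating function is
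$$
\Psi(t)=\min_\lambda\{\E X_0-\mu(\lambda)\}.
$$
By Jensen's inequality, $X_0$ exceeds $\log\sum_xe^{\cH_t(x)+\lambda(x)}$ by an amount in $[0,\varepsilon L/2]$. So the minimum is attained, and it suffices to prove $|\Psi(1)-\Psi(0)|\leq C\varepsilon L$.

Fix $t\in(0,1)$ and a minimizer $\lambda$. By convexity we may average $\lambda$ over $\cG$ and assume it invariant. Write $\cH_t(x)=\theta_0(x)\cdot z_0$ and $z=(z_0,\dots,z_J)$. From now on $\E$ refers to the law of $(x,z)$ with density
\begin{equation}\label{eq:law}
e^{\cH_t(x)+\lambda(x)+x\cdot y_J-X_J}\prod_{j=1}^Je^{\zeta_j(X_j-X_{j-1})}=e^{\lambda(x)+\theta(x)\cdot z-U(z)}
\end{equation}
with respect to counting measure times Gaussian measure. Here
$$
\theta(x)=(\theta_0(x),\eta x,\dots,\eta x),\qquad U=\frac1J\sum_{j=0}^{J-1}X_j .
$$
Let $\cF_j$ be generated by $z_0,\dots,z_j$, and put $\omega_jf=\E[f(x)|\cF_j]$. We also set $\omega_{J+1}f=f(x)$ and $\zeta_{J+1}=1$. Differentiating the recursion with respect to $\lambda$ in a direction $f$ gives, by backward induction,
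\begin{equation}\label{eq:der}
\partial_fX_j=\omega_jf,\qquad\partial_f^2X_j=\sum_{i=j+1}^{J+1}\zeta_i\,\E\big[(\omega_if-\omega_{i-1}f)^2\big|\cF_j\big].
\end{equation}
The first identity and the minimality of $\lambda$ show that $x$ has law $\mu$. The second, summed by parts, gives
$$
\E\,\partial_f^2X_0=\E f(x)^2-\frac1J\sum_{j<J}\E(\omega_jf)^2 .
$$

Let $x^j$ be a copy of $x$, conditionally independent of it given $\cF_j$, and let $\Delta=K_1-K_0$. By Gaussian integration by parts, the $t$-derivative of $\E X_0$ at fixed $\lambda$ is
$$
\frac12\E\Delta(x,x)-\frac1{2J}\sum_{j<J}\E\Delta(x,x^j).
$$
This formula holds for any $\lambda$ and is bounded uniformly, so $\Psi$ is Lipschitz. Where $\Psi'(t)$ exists, it equals this derivative at any minimizer. By (i), for almost every $t$,
\begin{equation}\label{eq:sumrule}
|\Psi'(t)|\leq\frac\kappa{2L}\Big(\E|R(x,x)|^2+\frac1J\sum_{j<J}\E|R(x,x^j)|^2\Big).
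\end{equation}
Steps 2 and 3 are discrete versions of estimates from \cite{AL,ho,BM}. The prescribed state is used in Step 4.

\medskip\noindent\emph{Step 2: the susceptibilities.}
Let $m_j$ and $C_j$ be the conditional mean and covariance matrix of $x$ given $\cF_j$, and let $B_j$ be the Hessian of $X_j$ in $y_j$. By (\ref{eq:der}), the gradient of $X_j$ in $y_j$ is $m_j$, and
\begin{equation}\label{eq:BC}
\zeta_{j+1}C_j\leq B_j\leq C_j\leq L\,\mathrm{Id}.
\end{equation}
A shift of $z_j$ by $u\in\R^L$ in the recursion gives
\begin{align*}
\log\E[e^{u\cdot z_j}|\cF_{j-1}]&=\tfrac12|u|^2+\zeta_j\big(X_{j-1}(y_{j-1}+\eta u)-X_{j-1}(y_{j-1})\big),\\
m_{j-1}(y_{j-1}+\eta u)&=\E[m_je^{u\cdot z_j}|\cF_{j-1}]\,/\,\E[e^{u\cdot z_j}|\cF_{j-1}].
\end{align*}
Differentiating at $u=0$ and using $\eta^2L\leq1$, we get
$$
\Cov(z_j|\cF_{j-1})=\mathrm{Id}+\eta^2\zeta_jB_{j-1}\leq2\,\mathrm{Id},\qquad\Cov(m_j,z_j|\cF_{j-1})=\eta B_{j-1}.
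$$
The Cauchy-Schwarz inequality, applied to each row, yields $\eta^2\E|B_{j-1}|^2\leq2\E|m_j-m_{j-1}|^2$. Since $(m_j)$ is a martingale with $|m_j|^2\leq L$, we obtain $J^{-1}\sum_{j<J}\E|B_j|^2\leq2L/\varepsilon$.

Let $W_x$ be the matrix of the quadratic form $u\mapsto|R(x,u)|^2$. It has rank at most $p$ and $\|W_x\|\leq\Lambda L$. Hence
\begin{equation}\label{eq:T}
\mathcal T:=\frac1J\sum_{j<J}\E\tr(W_xB_j)\leq\Lambda L\sqrt p\,\sqrt{\frac{2L}\varepsilon}\leq\Lambda L^2\sqrt{\frac{2p}{\varepsilon n_*}}.
\end{equation}

\medskip\noindent\emph{Step 3: fluctuations at fixed $x$.}
By (\ref{eq:law}), the law of $z$ given $x$ has Lebesgue density proportional to $e^{-V}$, where $V=\frac12|z|^2-\theta(x)\cdot z+U$ and $U$ is convex. The Brascamp-Lieb inequality \cite{BL} says that a density $e^{-V}$ with $\nabla^2V\geq\mathrm{Id}$ has covariance at most $\mathrm{Id}$. For a direction $e$, integration by parts gives
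$$
\E[\partial_eV|x]=0,\quad\E[(\partial_eV)^2|x]=|e|^2+\E[\partial_e^2U|x],\quad\Cov(\partial_eV,e\cdot z|x)=|e|^2 .
$$
Consequently
\begin{equation}\label{eq:varU}
\Var(\partial_eU|x)=\E[\partial_e^2U|x]-|e|^2+\Var(e\cdot z|x)\leq\E[\partial_e^2U|x].
\end{equation}
For $l=1,\dots,r-1$ define
$$
f^l_j=r\big(1-|j/L-l|\big)_+,\qquad\bar m_l=\frac1J\sum_jf^l_jm_j,\qquad u_l(x)=\E[\bar m_l|x].
$$
Then $f^l_0=f^l_J=0$, and $\bar m_l$ is a convex combination of the $m_j$ with $|j-lL|<L$.

Given $w\in\R^L$, choose $e_0=0$ and $e_j=(f^l_j-f^l_{j-1})w/\eta$. This direction moves $y_j$ by $f^l_jw$, so that
$$
\theta(x)\cdot e=0,\qquad\partial_eU=w\cdot\bar m_l,\qquad\partial_e^2U=\frac1J\sum_j(f^l_j)^2\,w\cdot B_jw .
$$
We apply (\ref{eq:varU}) to each row $w$ of the linear map $R(x,\cdot)$. Since $\sum_l(f^l_j)^2\leq r^2$, this gives
\begin{equation}\label{eq:cond}
\frac1r\sum_l\E|R(x,\bar m_l-u_l(x))|^2\leq r\mathcal T .
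\end{equation}
Moreover, the identity $\E[\partial_eV|x]=0$ becomes
\begin{equation}\label{eq:ul}
u_l(x)=-\frac1\eta\sum_{j=1}^J(f^l_j-f^l_{j-1})\,\E[z_j|x].
\end{equation}

\medskip\noindent\emph{Step 4: the conditional means.}
The law of $z$ given $x$ depends on $x$ only through the linear tilt $\theta(x)$. The derivative of its mean with respect to the tilt is its covariance, which is at most $\mathrm{Id}$ for every tilt. Therefore, however irregular $\lambda$ may be,
$$
\big|\E[z|x]-\E[z|x']\big|^2\leq|\theta(x)-\theta(x')|^2\leq(\kappa\Lambda+\varepsilon)|x-x'|^2 .
$$
The coefficients in (\ref{eq:ul}) have sum of squares $2r^3/\varepsilon$, and each $j$ contributes for at most two values of $l$. So
$$
\sum_l|u_l(x)-u_l(x')|^2\leq C\Lambda r^3\varepsilon^{-1}|x-x'|^2 .
$$
Put $Y(x)=r^{-1/2}\big(R(x,u_l(x))\big)_{l<r}$. Each $u_l(x)$ lies in the convex hull of $\Sigma$, on which the bounds in (ii) still hold. Hence
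\begin{equation}\label{eq:lip}
|Y(x)-Y(x')|^2\leq\rho\,|x-x'|^2,\qquad\rho=C\Lambda^2Lr^2/\varepsilon .
\end{equation}

Since $\lambda$ and the covariances are invariant and the fields are isotropic, $(\gamma x,(\gamma m_j)_j)$ has the same law as $(x,(m_j)_j)$ for $\gamma\in\cG$. Thus $u_l(\gamma x)=\gamma u_l(x)$. By (ii), $Y$ has mean zero under each of the measures $\nu$ in (iii).

We claim that any $Y:\Sigma\to\R^{p'}$, $p'\geq p$, with squared Lipschitz constant at most $\rho$ satisfies
\begin{equation}\label{eq:conc}
\mathcal V:=\nu\big(|Y-\nu(Y)|^2\big)\leq7\kappa\rho L\sqrt{p'/n_*}.
\end{equation}
Assume $\mathcal V>0$. Take $x$ with law $\nu$, and let $O$ be $Y(x)$ plus an independent Gaussian noise of variance $\mathcal V/(4p')$ in each coordinate. The mutual information of $x$ and $O$ is at most the mean relative entropy of the law of $O$ given $x$ with respect to the same Gaussian centered at $\nu(Y)$. This mean equals $2p'$.

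Now couple the law of $x$ given $O$ with $\nu$, as in (iii). This produces $x'$ with law $\nu$, independent of $O$, and by Jensen's inequality $\E|x-x'|^2\leq\kappa L\sqrt{3p'/n_*}$. By independence,
$$
\mathcal V\leq\E|Y(x')-O|^2\leq2\rho\kappa L\sqrt{3p'/n_*}+\mathcal V/2,
$$
which proves (\ref{eq:conc}).

We apply the claim to $Y$, and also to $x\mapsto R(x,x)$. By (ii) the latter has mean zero under $\nu$ and squared Lipschitz constant at most $4\Lambda L$. Averaging over $\nu$, we find
\begin{equation}\label{eq:Y}
\E|Y(x)|^2+\E|R(x,x)|^2\leq C\Lambda^2L^2\,\frac{r^{5/2}}\varepsilon\sqrt{\frac p{n_*}}.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
The levels $j<L$ contribute at most $\Lambda L^2/r$ to the average in (\ref{eq:sumrule}). For $lL\leq j<(l+1)L$ with $l\geq1$, write
$$
x^j=(x^j-m_j)+(m_j-\bar m_l)+(\bar m_l-u_l(x))+u_l(x).
$$
For the first term, (\ref{eq:BC}) gives
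$$
\E|R(x,x^j-m_j)|^2=\E\tr(W_xC_j)\leq r\,\E\tr(W_xB_j).
$$
For the second, the martingale property gives
$$
\E|R(x,m_j-\bar m_l)|^2\leq\Lambda L\big(\E|m_{(l+1)L}|^2-\E|m_{(l-1)L}|^2\big),
$$
and the right side sums over $l$ to at most $2\Lambda L^2$. The last two terms are bounded by (\ref{eq:cond}) and (\ref{eq:Y}). By (\ref{eq:T}), $r\mathcal T$ is also bounded by the right side of (\ref{eq:Y}). Altogether
$$
|\Psi'(t)|\leq CL\Big(\frac\Lambda r+\frac{\Lambda^2r^{5/2}}\varepsilon\sqrt{\frac p{n_*}}\Big)\leq C'\varepsilon L,
$$
because $2\Lambda/\varepsilon\leq r\leq3\Lambda/\varepsilon$ and $\Lambda^{9/2}\sqrt{p/n_*}=\varepsilon^{9/2}$.
\end{proof}

\subsection{Shared couplings and replicas}\label{sec:replicas}

Consider $k$ copies of our system, with $L=kN$ spins in all. A configuration is $x=(x^c_i)$, where $c\leq k$ labels the copy, $i\leq n$ labels the channel, and $x^c_i\in\{-1,1\}^d$. Let $I_1,I_2$ be the sets of channels of the two parties. Let $\fh(x)$ be the external field term of $-\beta H$, summed over the copies. The overlap of party $s$ is the $k$-tuple of $d\times d$ matrices
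$$
Q^s(x,y)=\Big(\sum_{i\in I_s}x^c_i(y^c_i)^T\Big)_{c\leq k}.
$$

Let $G$ be a group of signed permutation matrices of size $d$. Unless otherwise stated, $G$ is $\Gamma$ acting by $(gx_i)(a)=x_i(ag)$. Two commuting orthogonal projections act on $k$-tuples. The first, $\Pi$, replaces each matrix $Q$ by $|G|^{-1}\sum_ggQg^T$. The second, $M$, replaces each matrix by the mean of the $k$ matrices. For $P\in\{\Pi,M,\Pi M\}$ put
$$
K_P=\frac{2\beta^2}n\,\langle PQ^1,PQ^2\rangle,
$$
with the Euclidean scalar product. The interaction in (\ref{eq:H}) is $-\sqrt{2/N}\sum_{i,j,g}\xi_{ij}(g)\,\sigma_i\cdot g\tau_j$. So these are the covariances of $-\beta H$ for the following systems:
\begin{itemize}
\item $K_\Pi$: $k$ independent copies of (\ref{eq:H});
\item $K_{\Pi M}$: one model (\ref{eq:H}) with $kn$ channels;
\item $K_M$: $d$ replicas, with the same disorder, of the standard model with $kn$ spins.
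\end{itemize}
For other $G$ the first two descriptions hold with $\sqrt{2/(n|G|)}$ in front of the interaction. The covariance $K_M$ does not depend on $G$.

We shall use Marton's inequality \cite{marton}: a product $\nu$ of $n_*$ factors can be coupled with any $\nu'$ so that the mean number of differing factors is at most $\sqrt{n_*D(\nu'|\nu)/2}$.

\begin{lemma}\label{lem:untwist}
The covariances $K_P$ are $2\beta^2d$-regular. Let $\mu$ be a mixture of product measures over the $kn$ channels, each invariant under permutations of the copies and under the simultaneous action of $G$ on all channels. If $n\geq2d^{11}$, then
$$
|\Phi(K_\Pi,\mu)-\Phi(K_M,\mu)|\leq CL(d^{11}/n)^{1/9},
$$
with $C$ depending only on $\beta$.
\end{lemma}

\begin{proof}
Each $P$ is an average of signed permutations of the entries. It therefore contracts the $\ell^1$ norm, and on configurations the entries of $PQ^s$ are at most $n$ in modulus. Thus
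$$
|K_P(x,x)-K_P(x,y)|\leq2\beta^2\sum_s|Q^s(x,x-y)|_1\leq2\beta^2d\,|x-y|_1=\beta^2d\,|x-y|^2 .
$$
Adding the same bound with $x$ and $y$ exchanged gives the regularity.

We apply Proposition \ref{prop:compare}, with $\cG$ generated by $G$ and the permutations of the copies, and
$$
R=\sqrt{kd}\,\big((1-\Pi M)Q^s\big)_{s=1,2},\qquad\Lambda=d,\qquad p=2kd^2,\qquad n_*=kn .
$$
The symmetric operator $\Pi-M$ has norm at most one and vanishes on the range of $\Pi M$. So $|K_\Pi-K_M|\leq\beta^2|R|^2/L$, which is (i).

The Cauchy-Schwarz inequality in each copy gives $|R(x,u)|^2\leq kdN|u|^2=dL|u|^2$, and likewise for $R(u,x)$. The average of $Q^s(\gamma u,\gamma v)$ over $\cG$ is $\Pi MQ^s(u,v)$. This proves (ii).

A differing channel contributes at most $4d$ to $|x-x'|^2$. So Marton's inequality gives (iii) for any $\kappa\geq3$.
\end{proof}

For the lower bound we need a product state that is optimal for the replicas and symmetric among them. Symmetric optimizers of convex vector models were studied in \cite{issa}. Here we extract one by the classical Ramsey argument.

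\begin{lemma}\label{lem:exch}
Fix $n_1,n_2,d$. There are probabilities $\nu_1,\nu_2$ on $\{-1,1\}^d$, invariant under all permutations of the coordinates, with the following property. If $\mu_k$ is the product measure under which each channel of party $s$ has law $\nu_s$, then
$$
\limsup_{k\to\infty}\frac1L\big(\Phi(K_M,\mu_k)+\mu_k(\fh)\big)\geq A(\alpha_N).
$$
\end{lemma}

\begin{proof}
Sample infinitely many replicas from the standard model with $kn_1+kn_2$ spins. Each site then carries an element of $\{-1,1\}^{\mathbb N}$. Let $\pi_s$ be the empirical distribution of these elements in party $s$. The pair $\pi=(\pi_1,\pi_2)$ lies in a compact metrizable space, so its averaged law converges along a subsequence of $k$, to which we restrict. Let $\mathcal S$ be the support of the limit law. The replicas are exchangeable, so $\mathcal S$ is stable under restriction to any infinite subsequence of replica labels.

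Fix $\pi\in\mathcal S$ and an integer $l$. Color the $l$-element sets of labels with finitely many colors, so that two sets of the same color give marginals of $\pi_1$, and of $\pi_2$, within $1/l$ in total variation. Ramsey's theorem provides an infinite set of labels whose $l$-element subsets all have the same color. Restrict $\pi$ to this set, and take a limit point $\pi^*\in\mathcal S$ as $l\to\infty$.

Each $\pi^*_s$ is invariant under passing to subsequences. By the theorem of Ryll-Nardzewski \cite{RN}, such a law is exchangeable. Let $\nu_s$ be its marginal on the first $d$ labels.

Fix $\delta\in(0,1/4)$. Let $E$ be the set of configurations of $d$ replicas whose two empirical distributions are at total variation distance less than $\delta$ from $\nu_1$ and $\nu_2$. Let $Z$ be the partition function of one replica, and $Z_E$ that of $d$ replicas restricted to $E$. Since $\pi^*\in\mathcal S$, there is $c_0>0$ with $\E[Z_E/Z^d]\geq2c_0$ for large $k$. So $Z_E\geq c_0Z^d$ with probability at least $c_0$. By the Gaussian Poincar\'e inequality, $\log Z_E$ and $\log Z$ have variance $O(k)$. Chebyshev's inequality and (\ref{eq:limit}) then give
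$$
\E\log Z_E\geq d\,\E\log Z-O(\sqrt k)=L\big(A(\alpha_N)+o(1)\big).
$$
By (\ref{eq:dual}) the left side equals $\Phi(K_M,\mu')+\mu'(\fh)$, where $\mu'$ is the averaged Boltzmann state of $Z_E$.

Both $\mu'$ and $\mu_k$ are invariant under permutations of the $kn_s$ channels of each party. We couple them as follows. Sample their empirical distributions independently, arrange the channels to agree as often as possible, and apply a common uniform permutation in each party. By the law of large numbers, the mean fraction of differing channels is at most $2\delta$ for large $k$. Lemma \ref{lem:cont} and the bound $|\mu'(\fh)-\mu_k(\fh)|\leq4\beta\max_s|h_s|\,\delta L$ give the claim on letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\varepsilon=(d^{11}/n)^{1/9}$. For the upper bound take $k=1$, and let $\mu$ be the averaged Boltzmann state of (\ref{eq:H}). Both $\Pi Q^s$ and $\fh$ are unchanged by the gauge transformations $x_i\mapsto g_ix_i$, where the $g_i\in\Gamma$ are chosen separately in each channel. Hence $\mu$ is a mixture of the uniform measures on gauge orbits. Each of these is a $\Gamma$-invariant product measure over the channels. By (\ref{eq:dual}) and Lemma \ref{lem:untwist},
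$$
NA^\Gamma_{n_1,n_2}=\Phi(K_\Pi,\mu)+\mu(\fh)\leq\Phi(K_M,\mu)+\mu(\fh)+C\varepsilon N\leq dn\,A_{n_1,n_2}+C\varepsilon N .
$$

For the lower bound take $\mu_k$ from Lemma \ref{lem:exch}. It satisfies the hypothesis of Lemma \ref{lem:untwist}, so
$$
LA^\Gamma_{n_1,n_2}\geq\Phi(K_\Pi,\mu_k)+\mu_k(\fh)\geq\Phi(K_M,\mu_k)+\mu_k(\fh)-C\varepsilon L .
$$
Dividing by $L$ and letting $k\to\infty$ proves (\ref{eq:main}). The convergence follows from $d^{11}/n=d^{12}/N$, from (\ref{eq:limit}) and from the continuity of $A$.
\end{proof}

\section{Larger groups and more parties}

\subsection{Few channels}

In zero field the lower bound needs only polylogarithmically many channels. The model then has only $N$ times a power of $\log N$ independent couplings.

\begin{theorem}\label{th:few}
Let $h_1=h_2=0$. There is a constant $C$, depending only on $\beta$, such that for every finite group $\Gamma$ and all $n\geq(9\log N)^9$,
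$$
A^\Gamma_{n_1,n_2}\geq A(\alpha_N)-C\,n^{-1/9}\log N .
$$
In particular, (\ref{eq:minimax}) is an asymptotic lower bound whenever $|\Gamma|=o(N/\log^9N)$.
\end{theorem}

\begin{proof}
We first discard the configurations with large correlations along $\Gamma$. For $x\in\R^N$, let $\mathsf X(x)$ be the $d\times nd$ matrix with columns $d^{-1/2}gx_i$, for $i\leq n$ and $g\in\Gamma$. Let $\mathsf X_s(x)$ consist of the columns with $i\in I_s$. In a single copy,
\begin{equation}\label{eq:factor}
\Pi Q^s(x,u)=\mathsf X_s(x)\mathsf X_s(u)^T,\qquad|\mathsf X(u)|=|u| .
\end{equation}
Write $\mathsf X(x)=\sum_{i,a}x_i(a)E_{ia}$. As $\Gamma$ acts freely and transitively on itself, $\sum E_{ia}E_{ia}^T=n\,\mathrm{Id}$ and $\sum E_{ia}^TE_{ia}=\mathrm{Id}$.

By \cite[Theorem 1.5]{tropp}, a $d_1\times d_2$ Rademacher series for which these two sums have norm at most $n$ has norm at least $t$ with probability at most $(d_1+d_2)e^{-t^2/2n}$. Put $\Lambda=8\log N$, and call $x\in\{-1,1\}^N$ \emph{good} if $\|\mathsf X(x)\|^2\leq\Lambda n$. All but a fraction $2N^{-3}$ of the configurations are good.

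Let $\mu$ be the uniform measure on the configurations of $k$ copies in which each copy is good, and let $\mu_0$ be uniform on $\{-1,1\}^L$. We apply Proposition \ref{prop:compare} to $K_\Pi$ and $K_{\Pi M}$, with $\cG$ the permutations of the copies and
$$
R=\sqrt{kd}\,\big(\Pi(1-M)Q^s\big)_{s=1,2},\qquad p=2kd,\qquad n_*=L .
$$
This value of $p$ is allowed because the matrices commuting with $\Gamma$ form a space of dimension $d$.

As before, $|K_\Pi-K_{\Pi M}|\leq\beta^2|R|^2/L$, and $R$ averages to zero over $\cG$. By (\ref{eq:factor}), on the support of $\mu$ we have $|R(x,u)|^2=|R(u,x)|^2\leq kd\Lambda n|u|^2=\Lambda L|u|^2$.

For regularity, split an increment of either bilinear Hamiltonian as $\cH(\sigma-\sigma',\tau)+\cH(\sigma',\tau-\tau')$. The first term has variance
$$
\frac{2\beta^2}n\big\langle Q^1(x-x',x-x'),PQ^2(x,x)\big\rangle\leq2\beta^2\Lambda|\sigma-\sigma'|^2,
$$
since each matrix of $PQ^2(x,x)$ has operator norm at most $\Lambda n$. The second term is treated in the same way. So both covariances are $4\beta^2\Lambda$-regular, and (i) and (ii) hold.

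For $\nu'\ll\mu$ we have $D(\nu'|\mu_0)=D(\nu'|\mu)+D(\mu|\mu_0)$, and $D(\mu|\mu_0)\leq k\leq p$. Couple both $\nu'$ and $\mu$ with $\mu_0$ by Marton's inequality over the $L$ single spins. Gluing the two couplings gives (iii), with $\nu=\mu$, for any $\kappa\geq6$.

Here $\varepsilon=\Lambda(2/n)^{1/9}\leq1$. We use (\ref{eq:dual}), then Proposition \ref{prop:compare}, then Lemma \ref{lem:cont} with $\rho=2\beta^2d$ and $\delta=2N^{-3}$, to obtain
$$
LA^\Gamma_{n_1,n_2}\geq\Phi(K_\Pi,\mu)\geq\Phi(K_{\Pi M},\mu)-C\varepsilon L\geq\Phi(K_{\Pi M},\mu_0)-C'(\varepsilon+N^{-1})L .
$$

It remains to show that $\Phi(K_{\Pi M},\mu_0)/L\to A(\alpha_N)$ as $k\to\infty$. Regard the $k$ copies as a single system with $kn$ channels. Lemma \ref{lem:untwist} for this system gives $\Phi(K_{\Pi M},\mu_0)=\Phi(K_M,\mu_0)+o(L)$.

Apply the same lemma again, now with $G$ the group of diagonal sign matrices. Its projection $\Pi$ keeps only the diagonal of a matrix, so it produces the covariance $K'$ of $d$ \emph{independent} standard models with $kn$ spins. Thus $\Phi(K_M,\mu_0)=\Phi(K',\mu_0)+o(L)$. In zero field the averaged Boltzmann state of these models is $\mu_0$. So $\Phi(K',\mu_0)=LA_{kn_1,kn_2}$, and (\ref{eq:limit}) concludes the proof.
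\end{proof}

The equality in Theorem \ref{th:main} cannot hold without some condition on the number of channels.

\begin{proposition}\label{prop:diverge}
Let $\Gamma=\mathbb Z_2^l$ and $h_1=h_2=0$. For a universal $c>0$,
$$
A^\Gamma_{n_1,n_2}\geq c\beta\sqrt{\alpha_N(1-\alpha_N)\frac{\log d}n}.
$$
Hence the pressure diverges at every $\beta>0$ if $\alpha_N\to\alpha\in(0,1)$ and $n=o(\log N)$.
\end{proposition}

\begin{proof}
For each of the $d$ characters $\chi:\Gamma\to\{-1,1\}$, set all channels equal to $\chi$. This configuration has $-H=d\sqrt{2/N}\sum_{i,j,g}\xi_{ij}(g)\chi(g)$. By orthogonality of the characters, these are $d$ independent centered Gaussian variables of variance $2\alpha_N(1-\alpha_N)Nd$. Their expected maximum is at least a universal multiple of $\sqrt{\log d}$ times their standard deviation. Keeping only the largest of these terms in the partition function gives the bound.
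\end{proof}

\subsection{Multipartite models}

Divide the $n$ channels into nonempty parties $I_1,\dots,I_{s_0}$. Let $\Xi$ be a polynomial in $s_0$ variables with nonnegative coefficients and $\Xi(0)=0$. We absorb $\beta$ into $\Xi$ and into the external fields, of which there is one for each party. For $g\in\Gamma$ put
$$
q_g(x,y)=\Big(\frac1N\sum_{i\in I_s}\sum_{a\in\Gamma}x_i(a)y_i(ga)\Big)_{s\leq s_0}.
$$
The standard mixed $p$-spin Hamiltonian has covariance $N\Xi(q_{\mathrm{id}})$. Summing its $d$ translates under $\Gamma$ and dividing by $\sqrt d$ gives the Hamiltonian with shared couplings, whose covariance is $N\sum_g\Xi(q_g)$. The model (\ref{eq:H}) is the case $\Xi(u,v)=2\beta^2uv$.

\begin{theorem}\label{th:multi}
Suppose that the relative sizes of the parties have positive limits and that $|\Gamma|=o(N^{1/12})$. Then the pressure with shared couplings converges to the limiting pressure of the standard model. For one party, the limit is given by the Parisi formula.
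\end{theorem}

\begin{proof}
The analogue of (\ref{eq:limit}) is again \cite[Theorem 1.1]{BM}. In Section \ref{sec:replicas} take $G=\Gamma$ and
$$
K_P=n\sum_{c,a,b}\Xi\Big(\frac1n(PQ^1)^c_{ab},\dots,\frac1n(PQ^{s_0})^c_{ab}\Big).
$$
In a single copy, $(\Pi Q^s)_{ab}/n$ is the $s$-th component of $q_{ba^{-1}}$. So $K_\Pi$ and $K_M$ still describe independent copies with shared couplings and replicas of the standard model.

Only the verification of (i) in Lemma \ref{lem:untwist} changes. The gradient of $\Xi$ is bounded on $[-1,1]^{s_0}$, so the same $\ell^1$ estimate shows that $K_P$ is $Cd$-regular. Next, expand $K_P$ by Taylor's formula around the overlaps $\Pi MQ^s$. The group $\cG$ acts by permuting entries, so the array $\partial_s\Xi\big((\Pi MQ)^c_{ab}/n\big)$ is $\cG$-invariant. It is therefore orthogonal to $(P-\Pi M)Q^s$, and the linear term vanishes. We get
$$
|K_P-K_{\Pi M}|\leq\frac Cn\sum_s|(1-\Pi M)Q^s|^2=\frac{C|R|^2}L,\qquad P\in\{\Pi,M\},
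$$
with $C$ depending only on $\Xi$. Hence Lemma \ref{lem:untwist} holds with $p=s_0kd^2$, for $n\geq s_0d^{11}$ and with constants depending on $\Xi$ and $s_0$. The proofs of Lemma \ref{lem:exch} and Theorem \ref{th:main} then apply unchanged, with $s$ ranging over all parties.
\end{proof}

\section{Conclusion}

The minimax principle proposed in \cite{BGG} at the replica symmetric level, and established in full in \cite{CIM}, does not require independent couplings. Together with its counterpart with external fields \cite{BM}, it holds when the couplings are shared along any group of order $o(N^{1/12})$. The variational formulas themselves are taken from those works. What we have added is the comparison at prescribed averaged state, which needs neither convexity of the covariance nor a transitive symmetry.

We have not found the sharp condition on the group, and we do not expect the exponent $1/12$ to be optimal. In zero field, Theorem \ref{th:few} gives the lower bound up to order $o(N/\log^9N)$, and Proposition \ref{prop:diverge} shows that equality can fail beyond order $N/\log N$. Whether the upper bound holds between $N^{1/12}$ and $N/\log N$ remains open.

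\end{document}
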